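# Exact Two-Stage Reformulations of Pessimistic Bilevel Linear Programs under Distributional Ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider pessimistic bilevel linear programs in which the leader hedges against a set of distributions and the follower reacts to the realized uncertainty. Goyal, Zhang and He (2022) express this problem as a two-stage program with a scalar multiplier λ, assuming a compact support and a convex, weakly compact ambiguity set. We show that their formulation can be inexact for every finite λ, and we construct one that is exact. It has the same recourse variables and recourse objective, and it adds auxiliary uncertain parameters. For moment ambiguity sets on any polyhedral support, bounded or not, it is exact with a multiplier of polynomial encoding length. It is also exact for Wasserstein balls. On compact supports we characterize the ambiguity sets that admit an exact conservative model with fixed recourse. Our model is exact for all of them, and the auxiliary parameters cannot be avoided in general. For the earlier formulation we determine the limit without convexity or closedness and prove the sharp error order 1/λ. Finally, we give an exact 0-1 copositive reformulation that uses no decision rules.

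## 1. Introduction

In a stochastic bilevel program, a leader commits to a decision $x$ in a nonempty set $\mathcal X\subseteq\{0,1\}^d$ at cost $w^\top x$. A random vector $\xi\in\mathbb R^k$ is then revealed, and a follower selects a point of

$$\Omega(x,\xi):=\operatorname*{argmin}_{y\in Y(x,\xi)}c(\xi)^\top y,\qquad Y(x,\xi):=\{y\in\mathbb R^n: Ay\le b_x(\xi)\},$$

where $A\in\mathbb R^{m\times n}$. This response costs the leader $v(\xi)^\top y$. A pessimistic leader plans for the cost $\Psi(x,\xi):=\max_{y\in\Omega(x,\xi)}v(\xi)^\top y$. If the law of $\xi$ is only known to lie in an ambiguity set $\mathcal D$, the leader solves the distributionally robust bilevel program

$$(\mathcal P):\qquad \min_{x\in\mathcal X}\ w^\top x+Z(x),\qquad Z(x):=\sup_{F\in\mathcal D}\mathbb E_F[\Psi(x,\xi)].$$

Building on Yanıkoğlu and Kuhn (2018), Goyal et al. (2022) replace $\Psi$ by the recourse function

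$$\Phi_\lambda(x,\xi):=\min_{p,y}\{b_x(\xi)^\top p+c(\xi)^\top y:\ A^\top p+\lambda c(\xi)=v(\xi),\ p\ge0,\ Ay\le\lambda b_x(\xi)\}.$$

Their main result, Theorem 1 of the arXiv version, states that

$$Z(x)=\min_{\lambda\ge0}Z_\lambda(x),\qquad Z_\lambda(x):=\sup_{F\in\mathcal D}\mathbb E_F[\Phi_\lambda(x,\xi)],\tag{1}$$

if the support is compact and $\mathcal D$ is convex and weakly compact. This would make $(\mathcal P)$ a two-stage distributionally robust program (TSDR) with fixed recourse.

However, the proof of (1) starts from an optimal multiplier, and none need exist. The identity holds with an infimum, but even for their moment ambiguity set and $k=n=1$, every finite $\lambda$ can overestimate $Z(x)$ (Proposition 3). In this paper we determine when an exact two-stage reformulation exists, and we construct it.

### 1.1 Assumptions and Ambiguity Sets

**Assumption 1 (Linearity).** We have $c(\xi)=C\xi+c_0$, $v(\xi)=V\xi+v_0$ and $b_x(\xi)=B_x\xi+b_{x0}$, where $B_x=B_0+\sum_ix_iB_i$ and $b_{x0}=b_0+\sum_ix_ib_i$.

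**Assumption 2 (Relatively complete recourse).** The set $Y(x,\xi)$ is nonempty and bounded for all $x\in\mathcal X$ and all $\xi$ in a polyhedron $\mathcal S=\{\xi:W\xi\ge h\}$.

**Assumption 3 (Square integrability).** $\mathcal D$ is a nonempty set of distributions on $\mathcal S$, each with finite second moments.

The polyhedron $\mathcal S$ may be unbounded. The points $\xi$ at which the follower's problem is feasible for all $x\in\mathcal X$ form a polyhedron, so any compact support in $\mathbb R^k$ can be enclosed in a suitable polytope $\mathcal S$. Our results on general ambiguity sets therefore cover nonpolyhedral compact supports.

**Definition 1 (Moment set; Delage and Ye 2010).** Let $\mu_0\in\mathcal S$, $\Sigma_0\succ0$, $\gamma_1\ge0$ and $\gamma_2\ge1$. The set $\mathcal D_M$ consists of the distributions $F$ on $\mathcal S$ with

$$(\mathbb E_F\xi-\mu_0)^\top\Sigma_0^{-1}(\mathbb E_F\xi-\mu_0)\le\gamma_1,\qquad \mathbb E_F[(\xi-\mu_0)(\xi-\mu_0)^\top]\preceq\gamma_2\Sigma_0.$$

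If $\gamma_1=0$, every such $F$ is concentrated on the smallest face of $\mathcal S$ containing $\mu_0$. We then replace $\mathcal S$ by that face, which does not change $(\mathcal P)$.

**Definition 2 (Wasserstein ball).** Let $\mathcal W_\alpha$ be the Wasserstein distance of order $\alpha\in[1,\infty)$ for some norm. Given a distribution $F_0$ on $\mathcal S$ and $\varepsilon>0$, the set $\mathcal D_W$ consists of the distributions $F$ on $\mathcal S$ with $\mathcal W_\alpha(F,F_0)\le\varepsilon$. If $\mathcal S$ is unbounded, we require that $\alpha=2$ and that $F_0$ have compact support.

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm. For rational data of encoding length $\ell$, the symbol $\mathrm{poly}(\ell)$ denotes a polynomial that does not depend on the instance.

### 1.2 Contributions

1. **Exact equivalence.** Under $\mathcal D_M$ and $\mathcal D_W$, problem $(\mathcal P)$ equals a TSDR with a finite multiplier (Theorem 1). For $\mathcal D_M$, the support may be unbounded and the multiplier has polynomial encoding length. For bounded supports, this yields a polynomial-time reduction to a two-stage *linear* program under a moment set (Corollary 1).
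2. **Its exact range.** For bounded supports and arbitrary $\mathcal D$, we give a necessary and sufficient condition for exactness. When it fails, no conservative model with fixed recourse is exact, whatever its size (Theorem 2). Auxiliary uncertainty is necessary in general (Proposition 2).
3. **The sharp form of (1).** We identify $\inf_\lambda Z_\lambda$ without convexity or closedness, and we prove an $O(1/\lambda)$ error bound (Theorem 3). This order is optimal. Moreover, (1) may need a doubly exponential $\lambda$ to select the right decision, and it can have a positive gap on unbounded supports (Proposition 3).
4. **A finite conic model.** Goyal et al. reformulate a linear decision rule approximation of $(\mathcal P)$ as a 0-1 copositive program. We obtain such a program for $(\mathcal P)$ itself (Theorem 4).

## 2. Related Literature

### 2.1 Bilevel Programs

The multiplier in (1) penalizes the follower's optimality gap. In deterministic problems, local exactness of this penalty is the partial calmness of Ye and Zhu (1995). Mehlitz et al. (2021) show that it holds under right-hand side perturbations of a linear follower and can fail under more general ones. Theorem 3(iii) is a distributional counterpart of the positive results discussed there.

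We penalize the complementarity residual instead. Exact penalties of this kind, derived from the error bound of Hoffman (1952), are classical for deterministic equilibrium constraints (Luo et al. 1996). The bilinear form of the residual appears in Mangasarian (1995). Our construction rests on two further observations: this bilinear form dualizes to a problem with fixed recourse, and the penalized cost eventually lies below every Lipschitz majorant of $\Psi$, uniformly in $\xi$.

Buchheim (2023) derives big-M constants of polynomial encoding length for deterministic bilevel programs. Stein and Zemkoho (2026) give a duality-based reformulation of deterministic pessimistic problems. Lefebvre and Thürauf (2026) solve optimistic robust problems with a wait-and-see follower.

### 2.2 Distributionally Robust Optimization

We use the duality ideas of Delage and Ye (2010) for moment sets and a theorem of Blanchet and Murthy (2019) for Wasserstein balls. Condition (d) of Theorem 2 adapts the link between calmness and exact penalization (Burke 1991) to distributions. Subramanyam (2022) uses a finite multiplier in two-stage robust problems whose binary uncertainties switch constraints on and off. Copositive reformulations of two-stage linear problems are due to Hanasusanto and Kuhn (2018) and Xu and Burer (2018).

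## 3. Exact Two-Stage Equivalence

We use the following consequence of the basis decomposition of a linear program (Walkup and Wets 1969).

**Fact 1.** Let $R(\theta)=\min_u\{a(\theta)^\top u:Tu\ge f(\theta)\}$, with $T$ fixed and $a,f$ affine. The set where $R$ is finite is a polyhedron. It is a finite union of polyhedra on each of which $R$ is a polynomial of degree at most two. In particular, $R$ is Lipschitz on bounded subsets of this set.

Let $\varphi(x,\xi)$ be the follower's optimal value. Linear programming duality gives

$$\Phi_\lambda(x,\xi)=\max_{y\in Y(x,\xi)}\big\{v(\xi)^\top y-\lambda\big(c(\xi)^\top y-\varphi(x,\xi)\big)\big\}.\tag{2}$$

The maximum is attained at one of finitely many vertices. Hence $\Phi_\lambda$ is nonincreasing in $\lambda$, and it equals $\Psi$ beyond a threshold that depends on $\xi$. By Fact 1, $\Psi(x,\cdot)$ is an infimum of continuous functions, so it is upper semicontinuous.

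### 3.1 A Recourse Problem with Auxiliary Uncertainty

Put $\omega(\xi):=1$ if $\mathcal S$ is bounded, and $\omega(\xi):=1+\|\xi\|^2$ otherwise. Define the convex support

$$\widehat{\mathcal S}:=\{(\xi,z,t)\in\mathcal S\times\mathbb R^m\times\mathbb R:\ t\ge\omega(\xi),\ 0\le z\le t\mathbf 1\}.$$

If $\mathcal S$ is bounded, we fix $t=1$, so that the support is simply $\mathcal S\times[0,1]^m$. Let $\widehat{\mathcal D}$ consist of the distributions on $\widehat{\mathcal S}$ whose $\xi$-marginal belongs to $\mathcal D$. For $\rho\ge0$, define

$$\Theta_\rho(x,\xi,z,t):=\min_{p,y}\{b_x(\xi)^\top p+c(\xi)^\top y:\ A^\top p=v(\xi),\ p\ge-\rho z,\ Ay\le\rho(t\mathbf 1-z)\},\tag{3}$$

$$\widehat Z_\rho(x):=\sup_{G\in\widehat{\mathcal D}}\mathbb E_G[\Theta_\rho(x,\xi,z,t)].$$

Problem (3) differs from the problem defining $\Phi_\lambda$ only in its right-hand sides. To interpret it, let

$$\Pi(x,\xi):=\{(y,\pi):y\in Y(x,\xi),\ \pi\ge0,\ A^\top\pi+c(\xi)=0\}$$

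be the follower's primal-dual feasible set. We write

$$s:=b_x(\xi)-Ay,\qquad \Delta:=\sum_{i=1}^m\min\{s_i,\pi_i\}$$

for the slack and the complementarity residual.

**Lemma 1.** *The function*

$$\Psi_\rho(x,\xi):=\max_{(y,\pi)\in\Pi(x,\xi)}\{v(\xi)^\top y-\rho\,\omega(\xi)\Delta\}$$

*is continuous in $\xi$ and satisfies $\Psi_\rho\ge\Psi$. Moreover, $\widehat Z_\rho(x)=\sup_{F\in\mathcal D}\mathbb E_F[\Psi_\rho(x,\xi)]$.*

A response with a small residual may be far from $\Omega(x,\xi)$. It is, however, close to an optimal response in a nearby scenario, which gives the next lemma.

**Lemma 2.** *There is $\kappa\ge\max\{1,\|V\|\}$ such that the following hold for all $x\in\mathcal X$, $\xi\in\mathcal S$ and $y\in Y(x,\xi)$.*

*(a) The norms $\|\xi\|$, $\|v(\xi)\|$ and $\|y\|$ are at most $\kappa\sqrt{\omega(\xi)}$.*

*(b) If $\pi\ge0$ and $\epsilon:=\Delta+\|A^\top\pi+c(\xi)\|\le1/\kappa$, then some $\xi'\in\mathcal S$ satisfies*

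$$\|\xi'-\xi\|\le\kappa\epsilon,\qquad v(\xi)^\top y\le\Psi(x,\xi')+3\kappa^3\omega(\xi)\epsilon.$$

*For rational data one can take $\kappa=2^{\mathrm{poly}(\ell)}$.*

**Definition 3.** A function $g:\mathcal S\to\mathbb R$ is an *$L$-majorant* at $x$ if $g\ge\Psi(x,\cdot)$ and

$$|g(\xi')-g(\xi)|\le L\,\omega(\xi)\|\xi'-\xi\|\quad\text{for all }\xi,\xi'\in\mathcal S\text{ with }\|\xi'-\xi\|\le1.\tag{4}$$

It is an *$L$-certificate* if, in addition, $\mathbb E_F[g]\le Z(x)$ for all $F\in\mathcal D$.

For bounded $\mathcal S$, condition (4) says that $g$ is $L$-Lipschitz.

**Proposition 1.** *Let $\rho\ge\kappa L+3\kappa^3$. Then $\Psi_\rho(x,\cdot)\le g$ for every $L$-majorant $g$ at $x$. If an $L$-certificate exists, then $\widehat Z_\rho(x)=Z(x)$.*

These three statements are proved in Appendix A.

### 3.2 Moment and Wasserstein Ambiguity Sets

Both standard ambiguity sets admit certificates, and this gives our main result.

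**Theorem 1.** *Let $\mathcal D$ be $\mathcal D_M$ or $\mathcal D_W$. There is a finite $\bar\rho$ such that*

$$Z(x)=\widehat Z_\rho(x)\qquad\text{for all }x\in\mathcal X\text{ and all }\rho\ge\bar\rho.$$

*For $\mathcal D_M$ with rational data, one can take $\bar\rho=2^{\mathrm{poly}(\ell)}$, whether or not $\mathcal S$ is bounded.*

Thus $(\mathcal P)$ is equivalent to $\min_{x\in\mathcal X,\,\rho\ge0}\{w^\top x+\widehat Z_\rho(x)\}$, and this minimum is attained. In the setting of Goyal et al., the model can also be made linear while keeping the type of the ambiguity set.

**Corollary 1.** *Let $\mathcal D=\mathcal D_M$, with $\mathcal S$ bounded and rational data. In polynomial time one can construct a two-stage distributionally robust linear program with the same objective value as $(\mathcal P)$ at every $x\in\mathcal X$. It has fixed recourse, and $x$ enters the recourse problem only through the right-hand side. Its ambiguity set is a moment set as in Definition 1, in dimension $k+2m$ and with the same $\gamma_1,\gamma_2$.*

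Appendix B contains both proofs.

### 3.3 General Ambiguity Sets

We next ask whether some other two-stage model could be exact for more ambiguity sets. In this subsection, $\mathcal S$ is bounded and $x$ is fixed.

**Definition 4.** A *conservative two-stage model* consists of a nonempty compact set $\mathcal Z$ in a Euclidean space and a function $R(\xi,\zeta)$ as in Fact 1. The function must be finite on $\mathcal S\times\mathcal Z$ and satisfy $\max_{\zeta\in\mathcal Z}R(\xi,\zeta)\ge\Psi(x,\xi)$ on $\mathcal S$. The model is *exact* if

$$\sup_{F\in\mathcal D}\mathbb E_F\Big[\max_{\zeta\in\mathcal Z}R(\xi,\zeta)\Big]=Z(x).$$

The model may have any size and may depend on $x$ and $\mathcal D$. Each $\Phi_\lambda$ is such a model, with $\mathcal Z$ a single point.

**Theorem 2.** *For bounded $\mathcal S$ and any $\mathcal D$, the following are equivalent.*

*(a) $\widehat Z_\rho(x)=Z(x)$ for some finite $\rho$.*

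*(b) Some conservative two-stage model is exact.*

*(c) An $L$-certificate exists for some $L$.*

*(d) There is $L\ge0$ such that $\mathbb E_{F'}[\Psi(x,\xi)]\le Z(x)+L\,\mathcal W_1(F',F)$ for every $F\in\mathcal D$ and every distribution $F'$ on $\mathcal S$.*

Convexity and weak compactness play no role in Theorem 2, and they do not imply its conditions.

**Example 1.** Let $\mathcal S=[0,1]$ and $v=1$, and let the follower solve $\min\{\xi y:0\le y\le1\}$. Then $\Psi$ is the indicator function of $\{0\}$. If $\mathcal D$ contains only the uniform distribution, then $Z=0$, while every continuous majorant of $\Psi$ has positive mean. Hence no conservative two-stage model is exact.

Even when the conditions hold, auxiliary uncertainty may be indispensable.

**Proposition 2.** *There is an instance with $n=1$, $\mathcal S=[0,1]^3$ and $\mathcal D=\mathcal D_W$ for which no conservative two-stage model with $\mathcal Z$ a single point is exact.*

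Theorem 2 and Proposition 2 are proved in Appendix C.

**Remark 1.** The restriction to fixed recourse is essential. If $\lambda$ is made a wait-and-see variable, (2) gives an exact model for every $\mathcal D$, but with a random recourse matrix. Binary decisions are not essential: the statements for a fixed $x$, other than the size bounds, hold for any real $x$ satisfying Assumption 2.

## 4. Accuracy of the Scalar-Multiplier Formulation

We now return to (1). Let $\overline{\mathcal D}$ be the weak closure of $\mathcal D$.

**Theorem 3.** *Fix $x\in\mathcal X$.*

*(i) If $\|\xi\|^2$ is uniformly integrable over $\mathcal D$, then*

$$\inf_{\lambda\ge0}Z_\lambda(x)=\max_{F\in\overline{\mathcal D}}\mathbb E_F[\Psi(x,\xi)].$$

*For bounded $\mathcal S$ the hypothesis is automatic, and $\inf_\rho\widehat Z_\rho(x)$ has the same value.*

*(ii) Suppose that $\mathcal S$ is bounded and an $L$-certificate exists, as it does for $\mathcal D_M$ and $\mathcal D_W$. Then*

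$$0\le Z_\lambda(x)-Z(x)\le\frac{\kappa^2(L+3\kappa^2)}{\lambda}\qquad\text{for all }\lambda\ge\kappa^2.$$

*(iii) Under the hypotheses of (ii), if $C=0$ or $B_x=0$, then $Z_\lambda(x)=Z(x)$ for all large $\lambda$.*

Part (i) proves (1), with an infimum, for every weakly closed ambiguity set on a compact support, convex or not. The closure cannot be omitted. In Example 1 we have $\Phi_\lambda=(1-\lambda\xi)_+$, so the set of all distributions on $(0,1]$ gives $Z=0$ and $Z_\lambda=1$ for all $\lambda$.

The next result shows the limitations of (1) under moment ambiguity.

**Proposition 3.** *Each of the following occurs for $\mathcal D=\mathcal D_M$ with $(\gamma_1,\gamma_2)=(0,1)$.*

*(a) There is an instance with $k=n=1$ and $\mathcal S=[0,1]$ such that*

$$\frac1{8\lambda}\le Z_\lambda-Z\le\frac1{4\lambda}\qquad\text{for all }\lambda\ge1.$$

*Hence the minimum in (1) need not exist, and the order in Theorem 3(ii) is optimal.*

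*(b) For each $N\ge2$ there is an instance with bounded support, $\mathcal X=\{0,1\}$, dimensions $O(N)$ and coefficients from a fixed finite set, with the following property. For every $\lambda<2^{2^N-2}$, the minimizer of $w^\top x+Z_\lambda(x)$ is not optimal for $(\mathcal P)$.*

*(c) There is an instance with $k=n=1$ and $\mathcal S=[0,\infty)$ such that $Z_\lambda\ge Z+1$ for all $\lambda$.*

The proofs are in Appendices D and E. In all three cases, Theorem 1 gives exactness with a multiplier of polynomial encoding length.

**Remark 2.** Nonattainment does not affect the upper bounds of Goyal et al., which need only $Z\le Z_\lambda$. Nor does it affect their model with finite support, where (2) shows that a finite $\lambda$ suffices.

## 5. Exact 0-1 Copositive Reformulation without Decision Rules

Let $\mathcal D=\mathcal D_M$ with $\mathcal S$ bounded, so that $\|\xi\|\le\kappa$ on $\mathcal S$. Let $\mathcal K$ be the polyhedron of vectors $\chi=(\xi,y,s,\pi,z,u,\eta^1,\dots,\eta^d)$ satisfying

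$$\begin{gathered}W\xi\ge h,\quad s,\pi\ge0,\quad z\in[0,1]^m,\quad u\in[0,1]^d,\quad A^\top\pi+c(\xi)=0,\\ Ay+s=B_0\xi+b_0+\sum_{i=1}^d(B_i\eta^i+b_iu_i),\\ \|\eta^i\|_\infty\le\kappa u_i,\quad\|\xi-\eta^i\|_\infty\le\kappa(1-u_i)\qquad(i=1,\dots,d).\end{gathered}$$

Here $u$ stands in for $x$, so that $\mathcal K$ does not depend on the leader's decision. Write $\mathcal K=\{\chi:H\chi\ge\bar h\}$ and put $\widehat\Xi:=\{(\chi,\tau):H\chi\ge\tau\bar h,\ \tau\ge0\}$. Let $\mathcal{COP}(\widehat\Xi)$ be the cone of symmetric matrices whose quadratic form is nonnegative on $\widehat\Xi$. For a constant $M$, define

$$g(\xi):=r+q^\top(\xi-\mu_0)+(\xi-\mu_0)^\top Q(\xi-\mu_0),\tag{5}$$

$$f(\chi):=g(\xi)-v(\xi)^\top y+\rho\big(z^\top s+(\mathbf 1-z)^\top\pi\big)+M\sum_{i=1}^d(x_i+u_i-2x_iu_i).$$

Let $\mathcal Q$ be the symmetric matrix with $f(\chi)=(\chi,1)^\top\mathcal Q\,(\chi,1)$. It is affine in $(x,r,q,Q,\rho)$.

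**Theorem 4.** *For all sufficiently large $M$, problem $(\mathcal P)$ has the same optimal value and the same optimal decisions $x$ as*

$$\begin{aligned}\min_{x,r,q,Q,\rho}\quad&w^\top x+r+\sqrt{\gamma_1}\,\|\Sigma_0^{1/2}q\|+\gamma_2\operatorname{Tr}(\Sigma_0Q)\\ \text{s.t.}\quad&x\in\mathcal X,\quad Q\succeq0,\quad\rho\ge0,\quad\mathcal Q\in\mathcal{COP}(\widehat\Xi).\end{aligned}\tag{6}$$

*The minimum is attained. For rational data, $M=2^{\mathrm{poly}(\ell)}$ suffices.*

The proof is in Appendix F. Any semidefinite inner approximation of the cone in (6) gives an upper bound on $(\mathcal P)$.

## 6. Conclusions

Under moment and Wasserstein ambiguity, the pessimistic bilevel program is exactly a two-stage program with fixed recourse. Exactness comes from penalizing the complementarity residual in place of the optimality gap. On compact supports, the resulting model is exact whenever any conservative two-stage model is.

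Our constants are worst-case bounds, and we make no claim about numerical performance. Proposition 2 concerns Wasserstein balls. We leave open whether, for $\mathcal D_M$, an exact model without auxiliary uncertainty can be constructed in polynomial time.

## Appendices

We omit the arguments $x$ and $\xi$ when they are fixed.

### A. Proofs of Lemmas 1 and 2 and Proposition 1

We prove Lemma 2 first, since its part (a) provides integrability in Lemma 1.

**Proof of Lemma 2.** By Assumption 2, $\{A^\top p:p\ge0\}=\mathbb R^n$. Write each signed unit vector $\pm e_j$ as $A^\top p$ with $p\ge0$ basic. Then $\pm y_j\le p^\top b_x(\xi)$ on $Y(x,\xi)$. Since $b_x$ and $v$ are affine, (a) holds for large $\kappa$.

For $I\subseteq\{1,\dots,m\}$, consider the following linear system in $(\xi,y,\pi)$, where $s=b_x(\xi)-Ay$:

$$W\xi\ge h,\quad s\ge0,\quad\pi\ge0,\quad A^\top\pi+c(\xi)=0,\quad s_i=0\ (i\in I),\quad\pi_i=0\ (i\notin I).\tag{7}$$

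Every solution satisfies $y\in\Omega(x,\xi)$, by complementary slackness. There are finitely many pairs $(x,I)$, so we may enlarge $\kappa$ to obtain two properties:

- If (7) is solvable, a point violating each constraint by at most $\epsilon$ lies within $\kappa\epsilon$ of a solution. This is Hoffman's bound.
- If (7) is unsolvable, every point violates some constraint by more than $1/\kappa$. This is possible because the least maximal violation is the attained, hence positive, value of a linear program.

Now take $(\xi,y,\pi)$ as in (b) and $I=\{i:s_i\le\pi_i\}$. Each constraint of (7) is violated by at most $\epsilon\le1/\kappa$. Hence (7) has a solution $(\xi',y',\pi')$ within distance $\kappa\epsilon\le1$. With $\omega=\omega(\xi)\ge1$,

$$\begin{aligned}v(\xi)^\top y-v(\xi')^\top y'&\le\|v(\xi)\|\,\|y-y'\|+\|V\|\,\|\xi-\xi'\|\,\|y'\|\\&\le\kappa^2\sqrt\omega\,\epsilon+\kappa^2\epsilon(\kappa\sqrt\omega+1)\le3\kappa^3\omega\epsilon.\end{aligned}$$

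Since $v(\xi')^\top y'\le\Psi(\xi')$, part (b) follows.

For rational data, each system (7) has encoding length $\mathrm{poly}(\ell)$. Inverses of nonsingular submatrices, basic solutions and finite optimal values of linear programs have polynomial encoding length. Hoffman's constant in the maximum norm is at most the number of variables times the largest absolute entry of such an inverse (Schrijver 1986, Chapters 3 and 10). So $\kappa=2^{\mathrm{poly}(\ell)}$ meets all the requirements. ∎

**Proof of Lemma 1.** Let $\beta,\beta'\in\mathbb R^m_+$. Linear programming duality, after shifting $p$ by $\beta$ in the first problem, gives

$$\begin{aligned}\min\{b^\top p:A^\top p=v,\ p\ge-\beta\}&=\max\{v^\top y-\beta^\top s:y\in Y\},\\ \min\{c^\top y:Ay\le\beta'\}&=\max\{-\beta'^\top\pi:\pi\ge0,\ A^\top\pi+c=0\}.\end{aligned}\tag{8}$$

All four problems are feasible, so their values are finite. Adding the two identities yields

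$$\Theta_\rho(\xi,z,t)=\max_{(y,\pi)\in\Pi}\big\{v^\top y-\rho\big(z^\top s+(t\mathbf 1-z)^\top\pi\big)\big\}.$$

On $\widehat{\mathcal S}$ we have $z^\top s+(t\mathbf 1-z)^\top\pi\ge\omega\Delta$, with equality for $t=\omega$ and a suitable $z\in\{0,\omega\}^m$. Therefore $\Theta_\rho\le\Psi_\rho$ on $\widehat{\mathcal S}$, and

$$\Psi_\rho(\xi)=\max_{\delta\in\{0,1\}^m}\Theta_\rho\big(\xi,\omega(\xi)\delta,\omega(\xi)\big).\tag{9}$$

This function is continuous by Fact 1. Each $y\in\Omega$ has a dual solution with $\Delta=0$, so $\Psi_\rho\ge\Psi$. By Lemma 2(a), both functions are bounded in absolute value by $\kappa^2\omega$, and hence are integrable.

The first maximizing $\delta$ in (9) is a Borel function of $\xi$. It extends each $F\in\mathcal D$ to some $G\in\widehat{\mathcal D}$ with $\mathbb E_G\Theta_\rho=\mathbb E_F\Psi_\rho$. Together with $\Theta_\rho\le\Psi_\rho$, this proves the formula for $\widehat Z_\rho$. ∎

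**Proof of Proposition 1.** Fix $\xi\in\mathcal S$ and $(y,\pi)\in\Pi(x,\xi)$. If $\Delta\le1/\kappa$, Lemma 2(b) and (4) give

$$v(\xi)^\top y\le g(\xi')+3\kappa^3\omega\Delta\le g(\xi)+(\kappa L+3\kappa^3)\omega\Delta.$$

If $\Delta>1/\kappa$, Lemma 2(a) gives

$$v(\xi)^\top y\le\Psi(\xi)+2\kappa^2\omega\le g(\xi)+2\kappa^3\omega\Delta.$$

In both cases $v(\xi)^\top y-\rho\omega\Delta\le g(\xi)$, so $\Psi_\rho\le g$. For a certificate, Lemma 1 then gives $Z\le\widehat Z_\rho\le\sup_{F\in\mathcal D}\mathbb E_Fg\le Z$. ∎

### B. Proofs of Theorem 1 and Corollary 1: Finite Exactness

**Proof of Theorem 1.** Since $\mathcal X$ is finite, Proposition 1 reduces the claim to finding a certificate for each $x$.

*Moment set.* Let $\mathcal E=\{e:e^\top\Sigma_0^{-1}e\le\gamma_1\}$. Put $\mathcal L=\mathbb R^k$ if $\gamma_1>0$, and $\mathcal L=\operatorname{span}(\mathcal S-\mu_0)$ if $\gamma_1=0$. For $u\in\mathcal L$ and symmetric $U$, let $\phi(u,U)$ be the supremum of $\mathbb E_F\Psi$ over the distributions on $\mathcal S$ with

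$$\mathbb E_F\xi-\mu_0\in u+\mathcal E,\qquad\mathbb E_F[(\xi-\mu_0)(\xi-\mu_0)^\top]\preceq\gamma_2\Sigma_0+U.$$

Mixing distributions shows that $\phi$ is concave. It is nondecreasing in $U$, and $\phi(0,0)=Z$. Since $|\Psi|\le\kappa^2(1+\|\xi\|^2)$, it never equals $+\infty$.

Let $\sigma$ be the least eigenvalue of $\Sigma_0$. Choose $0<\delta\le\min\{1,\sigma/2\}$ as follows.

- If $\gamma_1>0$, require $\delta^2\le\gamma_1\sigma$.
- If $\gamma_1=0$, require $\mu_0+u\in\mathcal S$ for all $u\in\mathcal L$ with $\|u\|\le\delta$. This is possible because $\mu_0$ lies in the relative interior of $\mathcal S$, by the convention in Definition 1.

For $\|(u,U)\|\le\delta$, the point mass at $\mu_0$ is feasible in the first case, and the point mass at $\mu_0+u$ is feasible in the second. On this ball we therefore have

$$|\phi|\le K:=\kappa^2\big(1+2\|\mu_0\|^2+2\gamma_2\operatorname{Tr}\Sigma_0+2k\big).$$

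Thus $\phi$ has a supergradient $(q,Q)$ at the origin, with $\|(q,Q)\|\le2K/\delta$. Monotonicity in $U$ gives $Q\succeq0$. Define $g$ by (5), with

$$r:=Z-\sqrt{\gamma_1}\,\|\Sigma_0^{1/2}q\|-\gamma_2\operatorname{Tr}(\Sigma_0Q).\tag{10}$$

Choose $e\in\mathcal E$ with $q^\top e=\sqrt{\gamma_1}\|\Sigma_0^{1/2}q\|$. The point mass at any $\xi\in\mathcal S$ is feasible for

$$u=\xi-\mu_0-e,\qquad U=(\xi-\mu_0)(\xi-\mu_0)^\top-\gamma_2\Sigma_0.$$

The supergradient inequality then gives

$$\Psi(\xi)\le\phi(u,U)\le Z+q^\top u+\operatorname{Tr}(QU)=g(\xi).$$

For $F\in\mathcal D_M$, the moment constraints and (10) give $\mathbb E_Fg\le Z$. Finally, if $\|\xi'-\xi\|\le1$, then

$$|g(\xi')-g(\xi)|\le\frac{4K}{\delta}\big(1+\|\xi-\mu_0\|\big)\|\xi'-\xi\|.$$

Since $\|\xi\|\le\kappa\,\omega(\xi)$, the function $g$ is an $L$-certificate with $L=4K(1+\kappa+\|\mu_0\|)/\delta$.

For rational data, $\sigma\ge2^{-\mathrm{poly}(\ell)}$. The same lower bound holds for a positive $\gamma_1$ and for every positive entry of $W\mu_0-h$. Hence we can choose $\delta\ge2^{-\mathrm{poly}(\ell)}$, and $\kappa L+3\kappa^3\le2^{\mathrm{poly}(\ell)}$ for all $x$.

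*Wasserstein ball.* Write $|\cdot|$ for the ground norm. The function $\Psi$ is upper semicontinuous and $F_0$-integrable, and $\varepsilon>0$. Under these conditions, Theorem 1 of Blanchet and Murthy (2019) provides $\gamma\ge0$ with

$$Z=\gamma\varepsilon^\alpha+\mathbb E_{F_0}[\psi],\qquad\psi(\hat\xi):=\sup_{\xi\in\mathcal S}\{\Psi(\xi)-\gamma|\xi-\hat\xi|^\alpha\}.$$

Second moments are bounded over $\mathcal D_W$, so $Z$ is finite and $\psi$ is finite $F_0$-almost everywhere. Put

$$g(\xi):=\inf_{\hat\xi\in\operatorname{supp}F_0}\{\psi(\hat\xi)+\gamma|\xi-\hat\xi|^\alpha\}.$$

Then $\Psi\le g<\infty$. For $F\in\mathcal D_W$, integrating against an optimal coupling of $F$ and $F_0$ gives $\mathbb E_Fg\le\mathbb E_{F_0}\psi+\gamma\varepsilon^\alpha=Z$. By Definition 2, the functions $\xi\mapsto\gamma|\xi-\hat\xi|^\alpha$ with $\hat\xi\in\operatorname{supp}F_0$ satisfy (4) with a common $L$. So does $g$, which is therefore a certificate. ∎

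**Proof of Corollary 1.** Take $\rho=\bar\rho$. Use the random vector $(\xi,a,a')$ with polyhedral support

$$\mathcal S\times\{(a,a')\in\mathbb R^{2m}:|a_i|+|a_i'|\le1\text{ for all }i\}.$$

Let $\mathcal D^+$ be the moment set on this support with parameters $(\mu_0,0,0)$, $\operatorname{diag}(\Sigma_0,I_{2m})$, $\gamma_1$ and $\gamma_2$. Define

$$\Theta^+:=\min_{p,y}\{b_x(\xi)^\top p+c(\xi)^\top y:\ A^\top p=v(\xi),\ p\ge-\rho(\mathbf 1\pm a),\ Ay\le\rho(\mathbf 1\pm a')\},$$

where both signs are imposed. This is (8) with $\beta=\rho(\mathbf 1-|a|)$ and $\beta'=\rho(\mathbf 1-|a'|)$, the absolute values being taken entrywise. Since $\beta+\beta'\ge\rho\mathbf 1$, we have $\Theta^+\le\Psi_\rho$. The $\xi$-marginal of each member of $\mathcal D^+$ lies in $\mathcal D_M$, so the worst-case expectation of $\Theta^+$ is at most $\widehat Z_\rho=Z$.

Conversely, let $\xi\sim F\in\mathcal D_M$, and let $\delta(\xi)$ be the Borel maximizer in (9). Set $|a|=\mathbf 1-\delta(\xi)$ and $|a'|=\delta(\xi)$, and give the $2m$ entries independent uniform signs, independent of $\xi$. These entries have mean zero and second moments at most $1\le\gamma_2$. They are uncorrelated with each other and with $\xi$. The joint law thus belongs to $\mathcal D^+$, and under it $\Theta^+=\Psi_\rho$. So the worst-case expectation equals $Z$.

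By Cramer's rule, the problem in $p$ has an optimal basic solution with $\|p\|_\infty\le M=2^{\mathrm{poly}(\ell)}$. Introduce recourse variables $p^1,\dots,p^d$ with

$$\|p^i\|_\infty\le Mx_i,\qquad\|p^i-p\|_\infty\le M(1-x_i).$$

These constraints force $p^i=x_ip$ and preserve that optimal solution. Replacing $b_x(\xi)^\top p$ by $(B_0\xi+b_0)^\top p+\sum_i(B_i\xi+b_i)^\top p^i$ leaves $x$ only in the right-hand side. ∎

### C. Proofs of Theorem 2 and Proposition 2: Necessary Conditions

**Proof of Theorem 2.**

*(a)⇒(b).* By (9) and Lemma 1, $\Theta_\rho$ with $\mathcal Z=[0,1]^m$ is an exact conservative two-stage model.

*(b)⇒(c).* By Fact 1, $R$ is Lipschitz on $\mathcal S\times\mathcal Z$. Hence $\max_\zeta R(\cdot,\zeta)$ is Lipschitz, and it is a certificate.

*(c)⇒(a).* This is Proposition 1.

*(c)⇒(d).* Condition (d) does not depend on the ground norm, so take the Euclidean one. For an $L$-certificate $g$,

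$$\mathbb E_{F'}\Psi\le\mathbb E_{F'}g\le\mathbb E_Fg+L\,\mathcal W_1(F',F)\le Z+L\,\mathcal W_1(F',F).$$

*(d)⇒(c).* The Pasch–Hausdorff envelope $g(\xi):=\max_{\xi'\in\mathcal S}\{\Psi(\xi')-L\|\xi'-\xi\|\}$ is an $L$-majorant. Partition $\mathcal S$ into finitely many Borel sets of diameter at most $\delta$. Pick a point in each set, and let $T$ map the whole set to a maximizer $\xi'$ for that point. Then

$$g(\xi)\le\Psi(T\xi)-L\|T\xi-\xi\|+2L\delta.$$

For $F\in\mathcal D$, let $F'$ be the law of $T\xi$. We obtain

$$\mathbb E_Fg\le\mathbb E_{F'}\Psi-L\,\mathcal W_1(F',F)+2L\delta\le Z+2L\delta.$$

Letting $\delta\to0$ shows that $g$ is a certificate. ∎

**Proof of Proposition 2.** Let the follower solve $\min\{\xi_1y:0\le y\le\xi_2\}$, and let $v(\xi)=\xi_3$. Then $\Psi=\xi_2\xi_3$ if $\xi_1=0$, and $\Psi=0$ otherwise. Let $F_0$ be uniform on $[0,1]^3$, and take $\alpha=1$, the $\ell_1$ ground norm and $\varepsilon=1/18$.

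The function $g=(\xi_2\xi_3-\xi_1)_+$ majorizes $\Psi$ and is 1-Lipschitz for this norm. Since $\mathbb E_{F_0}g=\frac12\mathbb E_{F_0}[(\xi_2\xi_3)^2]=1/18$, we have $Z\le1/9$.

Obtain $F^*$ from $F_0$ by moving each point with $\xi_1\le\xi_2\xi_3$ to $(0,\xi_2,\xi_3)$. The transport cost is $1/18$, and $\mathbb E_{F^*}\Psi=\mathbb E_{F_0}[(\xi_2\xi_3)^2]=1/9$. So $F^*$ is a worst-case distribution.

Suppose that $R(\xi)\ge\Psi(\xi)$ is an exact model. Then $\mathbb E_{F^*}[R-\Psi]=0$. On $U:=\{\xi\in\mathcal S:\xi_1>\xi_2\xi_3\}$, the measure $F^*$ is Lebesgue measure. By continuity, $R=0$ on $U$.

By Fact 1, $\mathcal S$ is a finite union of polytopes on each of which $R$ is a polynomial. The full-dimensional ones already cover $\mathcal S$, since their union is closed and dense. Let $P$ be a full-dimensional one containing the origin, and let $\xi^\circ$ be an interior point of $P$. Then $\xi^\circ_1>0$, so $\tau\xi^\circ$ is an interior point of $P\cap U$ for small $\tau>0$. Hence the polynomial on $P$ vanishes identically.

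These polytopes cover a neighborhood of the origin in $\mathcal S$, so $R=0$ there. This contradicts $R(0,\tau,\tau)\ge\tau^2>0$. ∎

### D. Proof of Theorem 3: Limit and Rate

**(i)** Uniform integrability implies tightness, so $\overline{\mathcal D}$ is weakly compact by Prokhorov's theorem. Uniform integrability extends to $\overline{\mathcal D}$, because $\|\xi\|^2\,1\{\|\xi\|>T\}$ is nonnegative and lower semicontinuous for each $T>0$.

Each $\Phi_\lambda$ is continuous with $|\Phi_\lambda|\le\kappa^2\omega$. Hence $F\mapsto\mathbb E_F\Phi_\lambda$ is continuous on $\overline{\mathcal D}$, and

$$Z_\lambda=\max_{F\in\overline{\mathcal D}}\mathbb E_F\Phi_\lambda\ge\sup_{F\in\overline{\mathcal D}}\mathbb E_F\Psi.$$

Put $Z_\infty=\inf_\lambda Z_\lambda$. The sets $\{F\in\overline{\mathcal D}:\mathbb E_F\Phi_\lambda\ge Z_\infty\}$ are nonempty, compact and nested, so they have a common point $F^*$. Dominated convergence gives $\mathbb E_{F^*}\Psi\ge Z_\infty$, which proves the formula.

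If $\mathcal S$ is bounded, each $\Phi_\lambda$ is a Lipschitz majorant. By Proposition 1, $\Psi_\rho\le\Phi_\lambda$ for large $\rho$. So $\Psi_\rho$ decreases to $\Psi$, and the same argument applies to $\widehat Z_\rho$.

**(ii)** Fix $\xi$, and let $y$ be a vertex attaining (2). Since $y$ maximizes $(v-\lambda c)^\top y$ over $Y$, there is $p\ge0$ with $A^\top p=v-\lambda c$ and $p^\top s=0$. For $\pi=p/\lambda$ we get $\Delta=0$ and

$$\epsilon=\|A^\top\pi+c\|=\|v\|/\lambda\le\kappa/\lambda\le1/\kappa.$$

Let $g$ be the certificate. Lemma 2(b) gives

$$\Phi_\lambda(\xi)\le v(\xi)^\top y\le g(\xi')+3\kappa^3\epsilon\le g(\xi)+(\kappa L+3\kappa^3)\frac{\kappa}{\lambda}.$$

Taking worst-case expectations proves the upper bound. The lower bound follows from $\Phi_\lambda\ge\Psi$.

**(iii)** Suppose that $C=0$. The vector $\pi$ from (ii) violates the system

$$A^\top\pi+c_0=0,\qquad\pi\ge0,\qquad\pi_i=0\ \text{ whenever }s_i>0$$

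by at most $\kappa/\lambda$. Only finitely many such systems occur as $\xi$ varies, and each unsolvable one has a positive least violation. For $\lambda$ above a threshold independent of $\xi$, the system is therefore solvable. Then $y\in\Omega$, and $\Phi_\lambda=\Psi$.

Suppose instead that $B_x=0$. Then $Y$ is a fixed polytope, so every positive slack at a vertex is at least some $\sigma>0$. For the vertex $y$ and a dual optimal solution $\pi$ of the follower's problem,

$$c^\top y-\varphi=s^\top\pi\ge\sigma\sum_{i:\,s_i>0}\pi_i\ge\sigma\Delta.$$

Thus $\Phi_\lambda\le\Psi_{\lambda\sigma}$, and Proposition 1 applies. ∎

### E. Proof of Proposition 3: Lower Bounds

**(a)** Let the follower solve $\min\{\xi y:0\le y\le\xi\}$, and take $v=1$, $\mu_0=1/2$ and $\Sigma_0=1/4$. Then $\Omega=\{0\}$ for every $\xi\in[0,1]$, so $Z=0$. By (2),

$$\Phi_\lambda=\xi(1-\lambda\xi)_+\le\frac1{4\lambda}.$$

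For $\lambda\ge1$, the distribution with equal masses at $1/(2\lambda)$ and $1-1/(2\lambda)$ belongs to $\mathcal D_M$. It gives $\mathbb E\Phi_\lambda\ge1/(8\lambda)$. By monotonicity, $Z_\lambda>Z$ also for $\lambda<1$.

**(b)** We combine (a) with repeated squaring, a device known from Khachiyan's example in semidefinite programming (see Ramana 1997). Take $w=0$ and

$$\xi=(\tau,\sigma,\xi_1,\dots,\xi_N)\in[0,1]\times[-1,1]^{N+1},$$

$$\mu_0=(\tfrac12,0,\dots,0),\qquad\Sigma_0=\operatorname{diag}(\tfrac14,1,\tfrac12,\dots,\tfrac12).$$

The follower has scalar variables $y,u,u_1,\dots,u_N,e,e_0,\dots,e_N$. With the constants $u_0=1/2$ and $u_{N+1}=0$, the follower minimizes $\tau y+u+\sum_{i=1}^Nu_i$ subject to

$$\begin{gathered}0\le y\le x\tau,\qquad|\sigma|\le u\le1,\qquad|\xi_i|\le u_i\le1\quad(1\le i\le N),\\ (x-u)_+\le e\le1,\qquad\Big(x\,\tfrac{1+(-1)^i\sigma}2-u_i-u_{i+1}\Big)_+\le e_i\le1\quad(0\le i\le N).\end{gathered}$$

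These constraints are linear and satisfy Assumptions 1 and 2. The leader pays $y-e-\sum_ie_i$.

For $x=0$, this cost is nonpositive on $Y$ and vanishes at some optimal response. So $Z(0)=Z_\lambda(0)=0$.

For $x=1$, optimal responses have $y=0$, $u=|\sigma|$ and $u_i=|\xi_i|$ for $1\le i\le N$. With these values,

$$\Psi(1,\xi)=-(1-|\sigma|)-\sum_{i=0}^N\Big(\tfrac{1+(-1)^i\sigma}2-u_i-u_{i+1}\Big)_+\le0.$$

*The decision $x=1$ is the unique optimum.* The supremum defining $Z(1)$ is attained, because $\Psi(1,\cdot)$ is continuous and $\mathcal D_M$ is weakly compact. Suppose that it is zero. Under a worst-case distribution, $\sigma$ is then uniform on $\{\pm1\}$, and $u_i+u_{i+1}\ge1$ almost surely on $E_i:=\{\sigma=(-1)^i\}$. The second-moment constraint gives

$$\mathbb E[u_i^2\mid E_{i-1}]+\mathbb E[u_i^2\mid E_i]\le1\qquad(1\le i\le N).$$

If $u_i>0$ with positive probability on $E_{i-1}$, it follows that $u_i<1$ with positive probability on $E_i$. Hence $u_{i+1}>0$ with positive probability on $E_i$. Since $u_1\ge1/2$ on $E_0$, induction contradicts $u_{N+1}=0$. Therefore $Z(1)<0=Z(0)$.

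*Small multipliers select $x=0$.* Put $\epsilon_i=2^{-2^{i-1}}$, so that $\epsilon_{i+1}=\epsilon_i^2$. For $\lambda\ge1$, define a distribution as follows.

- Let $\sigma$ be uniform on $\{\pm1\}$.
- Set $|\xi_i|=\epsilon_i$ on $E_{i-1}$ and $|\xi_i|=1-\epsilon_{i+1}$ on $E_i$, with independent uniform signs.
- Let $\tau$ be independent of the rest, with the two-point law from (a).

The mean is $\mu_0$, the covariance matrix is diagonal, and

$$\mathbb E\xi_i^2=\tfrac12\big(\epsilon_{i+1}+(1-\epsilon_{i+1})^2\big)\le\tfrac12.$$

So this distribution lies in $\mathcal D_M$. Only the term $i=N$ of $\Psi$ can be nonzero, and $\mathbb E\Psi=-\epsilon_{N+1}/2$. By (2), $\Phi_\lambda\ge\Psi+\tau(1-\lambda\tau)_+$. Consequently

$$Z_\lambda(1)\ge\frac1{8\lambda}-\frac12\,2^{-2^N}>0=Z_\lambda(0)\qquad\text{for }1\le\lambda<2^{2^N-2}.$$

Monotonicity in $\lambda$ covers $\lambda<1$.

**(c)** Let the follower solve $\min\{y:0\le y\le\xi\}$, and take $v(\xi)=\xi$ and $\mu_0=\Sigma_0=1$. Then $Z=0$ and $\Phi_\lambda=\xi(\xi-\lambda)_+$. For $T\ge1$, put mass $1/(1+T^2)$ at $1+T$ and the remaining mass at $1-1/T$. This distribution has mean 1 and variance 1. Hence

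$$Z_\lambda\ge\lim_{T\to\infty}\frac{(1+T)(1+T-\lambda)}{1+T^2}=1.\qquad∎$$

### F. Proof of Theorem 4: Copositive Reformulation

Since $\mathcal K\ne\emptyset$, the cone $\widehat\Xi$ is the closure of the positive multiples of $\mathcal K\times\{1\}$. So $\mathcal Q\in\mathcal{COP}(\widehat\Xi)$ if and only if $f\ge0$ on $\mathcal K$.

Fix $x\in\mathcal X$. On $\mathcal K$, the last term of $f$ equals $M\|u-x\|_1$. On the nonempty set $\mathcal K_x:=\mathcal K\cap\{u=x\}$, we have $\eta^i=x_i\xi$, $s=b_x(\xi)-Ay$ and $(y,\pi)\in\Pi(x,\xi)$.

*Lower bound.* Take a feasible point of (6) with this $x$, and let $\xi\in\mathcal S$. Choose $\chi\in\mathcal K_x$ with $y$ attaining $\Psi(\xi)$, with $\pi$ dual optimal, and with $z$ the indicator vector of $\{i:s_i=0\}$. Then $f(\chi)=g(\xi)-\Psi(\xi)$, so $g\ge\Psi$. The moment constraints now give

$$Z(x)\le r+\sqrt{\gamma_1}\,\|\Sigma_0^{1/2}q\|+\gamma_2\operatorname{Tr}(\Sigma_0Q).$$

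*Attainment.* Take $(r,q,Q)$ from the proof of Theorem 1 and $\rho=\kappa L+3\kappa^3$. By (10), the objective of (6) equals $w^\top x+Z(x)$. To check feasibility, put

$$f_0(\chi):=g(\xi)-v(\xi)^\top y+\rho\sum_{i=1}^m\min\{s_i,\pi_i\}.$$

Then $f\ge f_0+M\|u-x\|_1$ on $\mathcal K$, and $f_0\ge0$ on $\mathcal K_x$ by Proposition 1.

On $\mathcal K$, the vectors $\xi$, $u$ and $\eta^i$ are bounded. So is $y$, by the argument for Lemma 2(a). Thus $f_0$ is Lipschitz on $\mathcal K$, with some constant $L_0$. Hoffman's bound gives a constant $H_0$ with $\operatorname{dist}(\chi,\mathcal K_x)\le H_0\|u-x\|_1$ for all $\chi\in\mathcal K$. Therefore

$$f(\chi)\ge(M-L_0H_0)\|u-x\|_1\ge0\qquad\text{whenever }M\ge L_0H_0.$$

Taking the largest value of $L_0H_0$ over $x\in\mathcal X$ proves the equivalence and the attainment. For rational data, the estimates in Appendices A and B bound $L_0$ and $H_0$ by $2^{\mathrm{poly}(\ell)}$. ∎
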